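\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\SA}{\mathcal{A}}
\newcommand{\SE}{\mathcal{E}}
\newcommand{\SF}{\mathcal{F}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\ST}{\mathcal{T}}
\newcommand{\SY}{\mathcal{Y}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rh}{\mathrm{h}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\baselineskip=15pt

\title[Irregular isomonodromy and stability]{Irregular isomonodromy and
stability of bundles: counterexamples and corrected bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}


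\begin{abstract}
Consider an irreducible meromorphic $G$--connection on a compact Riemann
surface of genus $g$, with regular semisimple leading terms at its irregular
poles. Biswas, Heu and Hurtubise stated that, along the universal isomonodromic
deformation, the bundle is semistable outside codimension $g$ and stable
outside codimension $g-1$. This statement is false. Landesman and Litt refuted
it for connections without poles, and we refute its first half, in every genus
$g\geq 1$, for connections with one double pole. We give short proofs of two
corrected versions. For every reductive $G$, the bounds hold up to an explicit
constant, which vanishes in semisimple rank one. For $\mathrm{SL}_r$ they hold
exactly as stated, even if the curve is kept fixed, as soon as $r$ times the
total Poincar\'e rank exceeds $8(g-1)$.
\end{abstract}

\maketitle

\section{Introduction}

The Riemann--Hilbert problem asks which monodromy representations come from
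Fuchsian systems, that is, from logarithmic connections on a trivial bundle
over the sphere. One way to improve the bundle without changing the monodromy
is to move the poles, as Bolibruch did in rank two \cite{Bol}. In higher genus,
semistability takes the place of triviality, and one is led to ask:

\emph{Does a general isomonodromic deformation of an irreducible connection
live on a semistable, or even stable, bundle? How large can the set of
exceptions be?}

Heu answered the first question positively for trace-free meromorphic
connections of rank two \cite{He}. Biswas, Heu and Hurtubise studied both
questions for reductive groups, in \cite{BHH1} for logarithmic connections and
in \cite{BHH2} for irregular ones.

Here is the setting. Let $G$ be a connected reductive group over $\C$, not a
torus. Let $X$ be a compact Riemann surface of genus $g\geq 1$ with marked
points $p_1,\ldots,p_m$, where $3g-3+m>0$. Let $\nabla$ be a meromorphic
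connection on a holomorphic $G$--bundle $E$ over $X$, with polar divisor
$D=\sum n_ip_i$. Whenever $n_i\geq 2$, the leading coefficient at $p_i$ is
assumed to be regular semisimple. We call $\nabla$ \emph{irreducible} if its
monodromy representation lies in no proper parabolic subgroup of $G$. The
universal isomonodromic deformation $(E_t\to X_t,\nabla_t)$ is parametrized by
a Teichm\"uller space $\ST$ of marked curves with irregular types. Put
$$
\SY=\{t\in\ST\mid E_t \text{ is not semistable}\},\qquad
\SY'=\{t\in\ST\mid E_t \text{ is not stable}\}.
$$
The main theorem of \cite{BHH2} amounts to the following.

\begin{claim}[{\cite[Theorem 1.3]{BHH2}}]\label{claim}
Let $\nabla$ be irreducible.
\begin{enumerate}
\item If $g\geq 1$, then $\codim\SY\geq g$.
\item If $g\geq 2$, then $\codim\SY'\geq g-1$.
\end{enumerate}
\end{claim}

No proof of Claim \ref{claim} at full strength can exist, because both parts
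fail for $D=0$:

\begin{theorem}[{\cite[Corollary 1.3.3]{LL}}]\label{thmLL}
Every compact Riemann surface of genus at least two carries an irreducible flat
vector bundle none of whose isomonodromic deformations to nearby curves is
semistable.
\end{theorem}

One could still hope that the claim holds when there really is an irregular
pole, since the irregular type supplies new directions of deformation. Our
first result shows that it does not.

\begin{theorem}\label{Counter}
In each of the following cases there is an irreducible connection having a
single pole, of order two and with regular semisimple leading coefficient, with
the stated property.
\begin{enumerate}
\item For $g=1$ and $G=\mathrm{GL}_{10}$: the bundle has degree five, and
$\SY=\ST$.
\item For any $g\geq 2$ and $G=\mathrm{PSp}_{20}$: one has
$\codim\SY\leq g-1$.
\end{enumerate}
\end{theorem}

We prove two substitutes for the claim. Let $d_G$ be the largest dimension of
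$G/P$, for $P$ a maximal proper parabolic subgroup.

\begin{theorem}\label{General}
If $\nabla$ is irreducible, then
$$\codim\SY\geq g+1-d_G,\qquad \codim\SY'\geq g-d_G.$$
In particular, Claim \ref{claim} holds if all simple factors of $G$ are of type
$A_1$.
\end{theorem}

\begin{theorem}\label{Irregular}
Let $G=\mathrm{SL}_r$, or let $G=\mathrm{GL}_r$ with $r$ dividing $\deg E$. Put
$$k=\sum_i(n_i-1),\qquad e=\min\bigl(g,\lceil rk/8\rceil\bigr).$$
If $\nabla$ is irreducible, then $\codim\SY\geq e$ and $\codim\SY'\geq e-1$.
The same bounds hold if the marked curve is fixed and only the irregular types
vary. In particular, Claim \ref{claim} holds if $rk>8(g-1)$.
\end{theorem}

Thus, for $\mathrm{SL}_r$, one irregular pole makes the general $E_t$
semistable in all ranks and genera, in contrast with Theorem \ref{thmLL}. By
Theorem \ref{Counter}(1), the condition on the degree cannot be dropped. We do
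not know whether part (2) of the claim can fail when $k>0$, nor whether $k>0$
suffices for the whole claim when $G=\mathrm{SL}_r$.

For $\mathrm{GL}_r$ one has $d_G=\lfloor r^2/4\rfloor$, so Theorem
\ref{General} gives generic semistability for $r<2\sqrt{g+1}$ and generic
stability for $r<2\sqrt g$. For regular singularities these results are due to
Landesman and Litt \cite{LL} and to Ramirez-Cote \cite{RC} respectively. Our
proof, in Sections \ref{secdef}--\ref{secHN}, takes the obstruction given by
the second fundamental form from \cite{BHH1,BHH2}, and the use of Clifford's
theorem from \cite{LL}. It simplifies the deformation theory in two ways. We
only reglue a disk away from the poles, which removes the hypercohomology and
the Atiyah sequences, and we replace the Harder--Narasimhan stratification by
Sard's theorem.

Theorem \ref{Irregular} is proved in Section \ref{secirr}. Testing stability
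against line bundles is an idea found in Raynaud \cite{Ray} and Beauville
\cite{Be}, and lowering orders of vanishing by means of flows is familiar from
soliton theory; compare \cite{SW}. The examples of Section \ref{secex} are
twisted forms of the anti-invariant bundles studied by Zelaci \cite{Ze}, and
their connection matrices are modelled on Krichever's elliptic Lax matrices
\cite{Kr}.

\section{The base space}

Fix a Cartan subalgebra $\mathfrak h$ of the Lie algebra $\mathfrak g$ of $G$.
At a pole with $n_i\geq 2$, with local coordinate $z$, there is a formal
trivialization of $E$ in which
\begin{equation}\label{normal}
\nabla=d+dQ_i+\Lambda_i\frac{dz}{z},\qquad
Q_i=\sum_{l=1}^{n_i-1}Q_{i,l}\,z^{-l},
\end{equation}
with $\Lambda_i,Q_{i,l}\in\mathfrak h$ and $Q_{i,n_i-1}$ regular. The polar
part $Q_i$ is the \emph{irregular type}. Points of the Teichm\"uller space
$\mathrm{Teich}_{g,m}$, together with irregular types of the given orders, form
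a connected complex manifold; this is the space
$\mathrm{Teich}_{\mathfrak h,g,m}$ of \cite{BHH2}. We let $\ST$ be its
universal cover. The projection $\ST\to\mathrm{Teich}_{g,m}$ is a submersion.

For a reduction $E_P$ of $E$ to a parabolic subgroup $P$, with Lie algebra
$\mathfrak p$, write
$$N=E_P(\mathfrak g/\mathfrak p)=\mathrm{ad}(E)/\mathrm{ad}(E_P).$$
Recall that $E$ is semistable (respectively, stable) if $\deg N\geq 0$
(respectively, $\deg N>0$) for all reductions to maximal proper parabolic
subgroups. Both conditions are Zariski open in families (see \cite{Ra,GN}), so
$\SY$ and $\SY'$ are closed analytic subsets. To bound their codimensions from
below, it is enough to treat the locally closed complex submanifolds contained
in them.

We write $K$ for the canonical bundle of a curve, and $\mu$ for the slope of a
vector bundle.

\section{Deforming the bundle}\label{secdef}

Consider a family of marked curves with irregular types. An
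\emph{isomonodromic family} over it is a $G$--bundle on the total space with a
flat connection, singular only along the marked sections, of the following
form. Near a simple pole it is pulled back from a disk. Near an irregular pole
it is formally given by \eqref{normal}, where $\Lambda_i$ is constant, $d$ is
the differential on the total space, and the formal trivialization depends
holomorphically on the parameters. The monodromy and the Stokes data are then
locally constant.

We use the standard existence and uniqueness theorem \cite{JMU,Ma,Boa}:
\emph{over a simply connected base, a connection on one fiber, with the
prescribed irregular types, extends to an isomonodromic family, and every
isomorphism between two such connections extends to a horizontal isomorphism
of the families.} This defines the universal family $\SE$ over $\ST$, and shows
that any isomonodromic deformation of $(E_t,\nabla_t)$ is locally pulled back
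from it.

For Theorem \ref{General} we only need Schiffer variations. Fix $t\in\ST$, and
write $X$, $E$ for $X_t$, $E_t$. Choose a coordinate disk $\{|z|<2\}$ away from
the poles, with center $x_0$, and trivialize $E$ horizontally on it. Let $\Xi$
be the space of vector fields $\xi=f(z)\partial_z$ with $f$ in the span of
$z^{-1},\ldots,z^{-M}$. Viewing them as \v Cech cocycles gives a map
\begin{equation}\label{onto}
\Xi\longrightarrow\rH^1(X,\rT_X(-D)).
\end{equation}
We take $M$ so large that $\rH^1(X,\rT_X(Mx_0-D))=0$; then \eqref{onto} is
surjective.

For small $\xi$, glue $X\setminus\{|z|\leq 1/2\}$ to the disk $\{|w|<1\}$ by
$w=z+f(z)$. Extend the bundle and the connection trivially over the new disk,
using the horizontal trivialization. Nothing changes near the poles, so this
family is isomonodromic. It is therefore the pullback of $\SE$ by a holomorphic
germ
$$\kappa:(\Xi,0)\longrightarrow(\ST,t).$$

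\section{Deformations of reductions}

\subsection{Extending reductions along a submanifold}

\begin{lemma}\label{sard}
Let $S\subset\ST$ be a locally closed complex submanifold. For almost every
$t\in S$, every parabolic reduction of $E_t$ extends to a reduction of $\SE$
over a neighborhood of $t$ in $S$.
\end{lemma}

\begin{proof}
There are finitely many parabolic subgroups up to conjugacy, so fix one, $P$.
Locally on $S$, the family $\SE/P$ is projective. The sections of
$E_t/P\to X_t$, for varying $t$, form an open subset of its relative Hilbert
space, which is a second countable complex space. Write this subset as a
countable union of complex manifolds. By Sard's theorem, almost every $t$ is a
regular value of the projections of all these manifolds to $S$. Through every
point above such a $t$ there is a local holomorphic section.
\end{proof}

\subsection{The second fundamental form}

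In a horizontal trivialization away from the poles, a reduction $E_P$ is a map
$\sigma$ to $G/P$, and $N=\sigma^*\rT_{G/P}$. The differentials $d\sigma$ patch
to an $N$--valued one-form. In a local trivialization of $E_P$ this is the
connection form modulo $\mathfrak p$, so its poles are bounded by $D$. We
obtain the second fundamental form
$$s:\rT_X(-D)\longrightarrow N.$$
If $s=0$, the monodromy lies in a conjugate of $P$. Hence $s\neq 0$ when
$\nabla$ is irreducible.

\begin{proposition}\label{obstruction}
Let $S\subset\ST$ be a submanifold of codimension $c$ through $t$. If a
reduction $E_P$ of $E_t$ extends along $S$, then
$$s_*:\rH^1(X,\rT_X(-D))\longrightarrow\rH^1(X,N)$$
has rank at most $c$.
\end{proposition}

\begin{proof}
The $\xi\in\Xi$ with $d\kappa(\xi)\in\rT_tS$ form a subspace of codimension at
most $c$. For such $\xi=f\partial_z$, the reduction extends over the first
order deformation $w=z+\eps f(z)$, where $\eps^2=0$. Its variation is given by
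holomorphic sections $\eta_0$ of $N$ on the outer piece and $\eta_1$ on the
disk. On the overlap, in a chart of $G/P$,
$$\sigma(z)+\eps\eta_0(z)=\sigma(z+\eps f(z))+\eps\eta_1(z).$$
So $s(\xi)=\eta_0-\eta_1$ is a coboundary. Since \eqref{onto} is surjective,
the proposition follows.
\end{proof}

The image of $s_*$ is the image of $\rH^1(X,L)\to\rH^1(X,N)$, where $L$ is the
line subbundle generated by $s$. Proposition 4.4 of \cite{BHH2} (in the arXiv
numbering) passes from the vanishing of a class in $\rH^1(X,N)$ to its
vanishing in $\rH^1(X,L)$. This step fails, as the map need not be injective;
see also \cite{LL}. We have to estimate its rank instead.

\section{Harder--Narasimhan filtrations}\label{secHN}

The next lemma is a form of the estimate of Landesman and Litt
\cite[Section 6]{LL}. It rests on Clifford's theorem: \emph{a semistable bundle
$W$ with $0\leq\mu(W)\leq 2g-2$ has $\rh^0(W)\leq\rk W+\frac12\deg W$}
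\cite[Theorem 2.1]{BGN}. (For $g=1$ this follows at once from a
Jordan--H\"older filtration.)

\begin{lemma}\label{clifford}
Let $V$ be a semistable vector bundle on $X$ of rank $\ell$ and degree
$-\delta\leq 0$, and let $L\subset V$ be a line subbundle. Then
$\rH^1(X,L)\to\rH^1(X,V)$ has rank at least $g-\ell+\min(\delta,\ell)$.
\end{lemma}

\begin{proof}
The rank equals $\rh^1(V)-\rh^1(V/L)$, and $\rh^1(V)\geq\ell(g-1)+\delta$ by
Riemann--Roch. Let $W$ be a graded piece of the Harder--Narasimhan filtration
of $V/L$. As $V$ is semistable, $\mu(W)\geq-\delta/\ell$. If $\mu(W)<0$, then
$\rh^0(W)=0$, so $\rh^1(W)\leq(g-1+\delta/\ell)\rk W$. If $\mu(W)\geq 0$, then
$\rh^1(W)=\rh^0(W^*\otimes K)\leq g\rk W$ by Clifford's theorem. Summing over
the pieces, the rank is at least
$$g-1+\delta-(\ell-1)\max(1,\delta/\ell).$$
This equals $g-\ell+\delta$ if $\delta\leq\ell$, and exceeds $g$ otherwise.
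\end{proof}

We use two standard facts \cite{RR,AAB}. If $E$ is semistable, so is
$\mathrm{ad}(E)$. If $E$ is not semistable, it has a Harder--Narasimhan
reduction $E_P$, and a Jordan--H\"older filtration of the $P$--module
$\mathfrak g/\mathfrak p$ induces a filtration $0=N_0\subset N_1\subset\cdots$
of $N$ whose quotients are semistable of negative degree.

These quotients have rank at most $d_G$. Indeed, the roots occurring in one
irreducible subquotient have the same coefficients on the simple roots outside
the Levi factor. One of these coefficients is nonzero, so all these roots occur
in $\mathfrak g/\mathfrak p'$ for a single maximal parabolic subgroup $P'$.

\begin{proof}[Proof of Theorem \ref{General}]
Let $S\subset\SY'$ be a submanifold of codimension $c$ in $\ST$, and choose
$t\in S$ as in Lemma \ref{sard}.

Suppose first that $E_t$ is not semistable, as is the case if $S\subset\SY$.
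Take the Harder--Narasimhan reduction. Let $N_j$ be the first step containing
the image of $s$, and let $L\subset V=N_j/N_{j-1}$ be the line subbundle
generated by $s$. The map $\rH^1(N_j)\to\rH^1(N)$ is injective, because
$\rH^0(N/N_j)=0$. The map $\rH^1(\rT_X(-D))\to\rH^1(L)$ is surjective, because
$\rT_X(-D)\to L$ has torsion cokernel. Hence the rank of $s_*$ is at least that
of $\rH^1(L)\to\rH^1(V)$. Proposition \ref{obstruction} and Lemma
\ref{clifford}, with $\delta\geq1$, give $c\geq g+1-d_G$.

If $E_t$ is semistable but not stable, take a reduction to a maximal parabolic
subgroup with $\deg N=0$. Then $N$ is semistable, being a degree zero quotient
of $\mathrm{ad}(E_t)$. The same argument with $V=N$ and $\delta=0$ gives
$c\geq g-d_G$.
\end{proof}

\section{Deforming the irregular type}\label{secirr}

We now prove Theorem \ref{Irregular}, and may assume $k>0$. It suffices to
treat $\mathrm{GL}_r$. Indeed, the base for $\mathrm{GL}_r$ is locally the
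product of the base for $\mathrm{SL}_r$ with the space of scalar irregular
types, and the latter only tensor $E_t$ by line bundles. It also suffices to
prove the bounds in each fiber of $\ST\to\mathrm{Teich}_{g,m}$. So we fix the
marked curve $X$, and regard $\SE$ as a vector bundle on $X\times U$, with $U$
a small open set of irregular types.

\subsection{A residue pairing}

Index by a single set $I$ the vectors of the formal frames \eqref{normal} at
all the irregular poles. If $j\in I$ belongs to $p_i$, put $\nu_j=n_i-1$. For
$\alpha\in\mathbb N^I$, let $\SA(\alpha)$ be the space of tuples $a=(a_j)$ with
$a_j$ in the span of $z^{-1},\ldots,z^{-\alpha_j}$. Its dimension is
$|\alpha|=\sum\alpha_j$. Then $U$ is open in $\SA=\SA(\nu)$, and $|\nu|=rk$.

Let $L$ be a line bundle on $X$, trivialized near the poles, and put
$$H_t=\rH^0(X,E_t\otimes L),\qquad H'_t=\rH^0(X,E_t^*\otimes L^{-1}\otimes K).$$
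Sections $v\in H_t$ and $w\in H'_t$ have components $v_j$ and $w_j\,dz$ in the
formal frames and their duals, with $v_j,w_j\in\C[[z]]$.

\emph{If $v\neq0$, then no $v_j$ is zero, and likewise for $w$.} Indeed, the
meromorphic sections of $E_t$ with vanishing $j$-th component form a proper
$\nabla$--invariant subspace over the function field of $X$. By irreducibility
this subspace is zero.

The derivative $\nabla_a$ in a direction $a\in\SA$ is $\SO_X$--linear, so it
acts on sections of $\SE\otimes L$. It creates poles only at the irregular
points, where \eqref{normal} gives
\begin{equation}\label{flow}
(\nabla_av)_j=\partial_av_j+a_jv_j.
\end{equation}
For the dual bundle, $a_j$ is replaced by $-a_j$. Define
$$R(a;v,w)=\sum_{j\in I}\Res\,(a_jv_jw_j\,dz).$$

\begin{lemma}\label{residue}
Let $S\subset U$ be a submanifold, $a\in\rT_tS$, $v\in H_t$ and $w\in H'_t$.
Then $R(a;v,w)=0$ in each of the following cases.
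\begin{enumerate}
\item The section $v$ extends along $S$.
\item Some subbundle $F\subset E_t$ extends to a subbundle $\SF$ along $S$,
$v$ is a section of $F\otimes L$, and $w$ annihilates $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case $\langle\nabla_av,w\rangle$ is a meromorphic one-form on $X$.
By \eqref{flow}, the sum of its residues is $R(a;v,w)$. In the second case,
extend $v$ locally on $X$ to sections $\tilde v$ of $\SF\otimes L$. Two
extensions differ by a section vanishing over $t$, whose derivative at $t$ lies
in $F\otimes L$. So the forms $\langle\nabla_a\tilde v,w\rangle$ patch, and the
residue theorem applies again.
\end{proof}

\subsection{Orders of vanishing}

Let $H_t(\alpha)\subset H_t$ be defined by the conditions
$\ord v_j\geq\alpha_j$, and define $H'_t(\alpha)$ in the same way. Call $(t,L)$
\emph{degenerate} if there are nonzero $v\in H_t$ and $w\in H'_t$ with
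$R(a;v,w)=0$ for all $a\in\SA$. The last condition says that
$\ord v_j+\ord w_j\geq\nu_j$ for all $j$. So $(t,L)$ is degenerate if and only
if
\begin{equation}\label{degenerate}
H_t(\alpha)\neq0\quad\text{and}\quad H'_t(\nu-\alpha)\neq0
\qquad\text{for some }0\leq\alpha\leq\nu .
\end{equation}
These are spaces of sections of vector bundles that vary holomorphically with
$(t,L)$. Hence degeneracy is a closed analytic condition.

\begin{proposition}\label{orders}
Fix $L$, and let $Z\subset U$ be a nonempty submanifold of codimension $b$ such
that $(t,L)$ is degenerate for all $t\in Z$. Then $rk\leq4b$.
\end{proposition}

\begin{proof}
By semicontinuity and Baire's theorem, there is a point $t\in Z$ near which
each of the spaces $H_t(\alpha)$, $H'_t(\alpha)$, for $\alpha\in\mathbb N^I$,
has constant dimension along $Z$. By Grauert's theorem, their elements extend
along $Z$ subject to the same vanishing conditions. Drop the index $t$, and put
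$T=\rT_tZ$. We first show that
\begin{equation}\label{lower}
\dim\bigl(T\cap\SA(\alpha)\bigr)\leq\dim H/H(\alpha)
\qquad\text{if } \alpha\leq\nu \text{ and } H(\alpha)\neq0 .
\end{equation}
Take a general $v\in H(\alpha)$. Each $\lambda_j=\ord v_j$ is finite and is the
least order attained on $H(\alpha)$, so $H(\alpha)=H(\lambda)$. Extend $v$
along $Z$ with orders at least $\lambda$. For $a\in T\cap\SA(\alpha)$, formula
\eqref{flow} shows that $\nabla_av$ has no poles, so it lies in $H$. If
$a_j\neq0$, its $j$-th component has order less than $\lambda_j$. Thus
$a\mapsto\nabla_av$ embeds $T\cap\SA(\alpha)$ in $H/H(\alpha)$. This proves
\eqref{lower}, and the same inequality holds for $H'$.

Next take a general $w\in H'$, and put $\gamma_j=\min(\nu_j,\ord w_j)$. Then
$H'(\gamma)=H'\neq0$, so $T\cap\SA(\gamma)=0$ by \eqref{lower} for $H'$.
Consider the bilinear form $R(\,\cdot\,;\,\cdot\,,w)$ on $\SA\times H$. Its
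kernel in $\SA$ contains $\SA(\gamma)$, and contains $T$ by Lemma
\ref{residue}(1). So its rank is at most $b-|\gamma|$. Its kernel in $H$ is
$H(\nu-\gamma)$, in which $H(\nu)$ has codimension at most $|\gamma|$.
Therefore
$$\dim H/H(\nu)\leq b.$$

Now take $\alpha$ as in \eqref{degenerate}. By \eqref{lower},
$$|\alpha|-b\leq\dim\bigl(T\cap\SA(\alpha)\bigr)\leq\dim H/H(\nu)\leq b,$$
so $|\alpha|\leq 2b$. Exchanging $H$ and $H'$ gives $|\nu-\alpha|\leq2b$. Add
the two inequalities.
\end{proof}

\subsection{Theta divisors}

Let $J$ be the variety of line bundles of degree $g-1-\mu(E)$ on $X$; here we
use that $\mu(E)$ is an integer. We need the following fact
\cite[\S1.8]{Ray}: \emph{if $\mu(V)=\mu(E)$, the set of $L\in J$ for which
$\rh^0(V\otimes L)=\rh^1(V\otimes L)$ is nonzero is either $J$ or the support
of an ample divisor.}

\begin{proof}[Proof of Theorem \ref{Irregular}]
Suppose that a submanifold $S\subset U$ of codimension $c$ violates one of the
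bounds. Then either $S\subset\SY$ and $c<e$, and we put $n=c$; or
$S\subset\SY'$ and $c<e-1$, and we put $n=c+2$. In both cases $n\leq g$ and
$c+n\leq2(e-1)$. Fix an irreducible closed subvariety $W\subset J$ of dimension
$n$.

Take $t\in S$ as in Lemma \ref{sard}. We show that $(t,L)$ is degenerate for
some $L\in W$. Choose a proper nonzero subbundle $F\subset E_t$ of maximal
slope. Let $\Sigma$ be the projective scheme of triples $(L,[v],[w])$ with
$L\in W$ and
$$0\neq v\in\rH^0(F\otimes L),\qquad
0\neq w\in\rH^0((E_t/F)^*\otimes L^{-1}\otimes K).$$
If $\mu(F)>\mu(E)$, then $\Sigma$ maps onto $W$ by Riemann--Roch. If
$\mu(F)=\mu(E)$, then $n=c+2$, and the image of $\Sigma$ is the intersection of
$W$ with at most two ample divisors. In either case $\Sigma$ is nonempty of
dimension at least $c$.

The morphism
$$\Sigma\longrightarrow\mathbb P\bigl(\rH^0(\mathrm{End}(E_t)\otimes K)\bigr),
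\qquad(L,[v],[w])\longmapsto[v\otimes w],$$
has finite fibers. Indeed, $v\otimes w$ determines the line subbundle of $E_t$
generated by $v$, and it leaves finitely many choices for the zero divisor of
$v$. These data determine $L$, $[v]$ and $[w]$. The image is thus projective of
dimension at least $c$, and it meets every linear subspace defined by $c$
equations. Now $R(a;v,w)$ is linear in $v\otimes w$, and it vanishes on
$\Sigma$ for $a\in\rT_tS$ by Lemma \ref{residue}(2). Letting $a$ run through a
basis of a complement of $\rT_tS$ gives $c$ linear equations. A solution in
$\Sigma$ shows that $(t,L)$ is degenerate.

The degenerate pairs therefore form an analytic subset of $S\times W$ whose
projection contains almost all of $S$. It has dimension at least $\dim S$, so
one of its nonempty fibers over $W$ has dimension at least $\dim S-n$. Apply
Proposition \ref{orders} to a smooth piece of this fiber of largest dimension.
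We get $rk\leq4(c+n)\leq8(e-1)$, which contradicts $e\leq\lceil rk/8\rceil$.
\end{proof}

\section{Counterexamples}\label{secex}

\subsection{A parity obstruction}

Let $C=\C/\Gamma$ be an elliptic curve with origin $p$ and involution
$\iota(z)=-z$. A unitary character $\chi$ of $\Gamma$ defines a line bundle
$L_\chi$ of degree zero, whose sections satisfy
$f(z+\gamma)=\chi(\gamma)f(z)$. Each line bundle of degree zero arises from
exactly one $\chi$.

A \emph{skew structure} on a vector bundle $E$ over $C$ is a perfect pairing
$\beta:E\otimes\iota^*E\to\SO_C(p)$ such that
\begin{equation}\label{skew}
\beta(w,v)(z)=-\beta(v,w)(-z).
\end{equation}
Here $v,w$ are meromorphic sections of $E$, and $\beta(v,w)$ stands for the
meromorphic function $\beta(v\otimes\iota^*w)$. A skew structure forces
$\mu(E)=1/2$.

\begin{lemma}\label{parity}
The rank of a semistable bundle with a skew structure is divisible by four.
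\end{lemma}

\begin{proof}
A stable bundle on an elliptic curve has coprime rank and degree \cite{At}. So
$E$ has a filtration whose quotients $V_i=F_i/F_{i-1}$ are stable of rank two
and degree one. The bundle $E\otimes L_\chi$ has the skew structure
$f(z)f_1(-z)\beta(v,w)(z)$ on sections $fv$, $f_1w$. Twisting by a general
$L_\chi$, we may therefore assume that no $\det V_i$ is isomorphic to
$\SO_C(p)$.

By stability, $\rH^1(V_i)=0$, and $\rH^0(V_i)$ is spanned by one section, which
vanishes nowhere. Thus $\rh^0(E)=\frac12\rk E$. On $\rH^0(E)$ the pairing takes
values in $\rH^0(\SO_C(p))$, which consists of constants. By \eqref{skew} it is
an alternating form, and it remains to see that it is nondegenerate.

A nonzero vector in its kernel gives a nonzero homomorphism $E\to\SO_C(p)$
killing $\rH^0(E)$. Let $F_i$ be the first step on which this homomorphism is
nonzero. We get a nonzero map $V_i\to\SO_C(p)$. It kills the section of $V_i$,
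which lifts to $F_i$ because $\rH^1(F_{i-1})=0$. So it factors through
$V_i/\SO_C\cong\det V_i$. A nonzero map between line bundles of degree one is
an isomorphism, and this contradicts our assumption.
\end{proof}

\subsection{Genus one}

Choose five distinct unitary characters $\chi_1,\ldots,\chi_5$, forming a set
that is not stable under inversion. For $j\neq l$, Riemann--Roch gives a unique
meromorphic function $\phi_{jl}$ on $\C$ with multiplier $\chi_j/\chi_l$, with
simple poles on $\Gamma$ and no others, and with residue $1$ at $0$. By
uniqueness, $\phi_{jl}(-z)=-\phi_{lj}(z)$. For a symmetric $5\times5$ matrix
$A$ with zero diagonal, put $\widehat A(z)=(A_{jl}\phi_{jl}(z))$, again with
zero diagonal. Then $\widehat A(-z)=-\widehat A(z)^{\top}$.

Choose two such matrices $A$ and $B$, with nonzero off-diagonal entries, such
that $B$ has distinct nonzero eigenvalues and
\begin{equation}\label{generic}
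\frac{A_{12}A_{34}}{B_{12}B_{34}}\neq\frac{A_{13}A_{24}}{B_{13}B_{24}}.
\end{equation}
A general choice will do: the adjacency matrix of a path has distinct
eigenvalues, and that of the complete graph is invertible. Let $\wp$ be the
Weierstrass function. Put $M=\bigoplus_jL_{\chi_j}$ and
$$
E=M(p)\oplus M,\qquad \nabla=d+\eps\,\Omega(z)\,dz,\qquad
\Omega=\begin{pmatrix}0&\wp'\,\mathrm{Id}+\widehat A\\ \widehat B&0\end{pmatrix},
$$
where $\eps$ is now a small nonzero complex number. The bundle $E$ has rank ten
and degree five. It has the skew structure
$$\beta(v,w)(z)=v(z)^{\top}\omega\, w(-z),\qquad
\omega=\begin{pmatrix}0&\mathrm{Id}\\-\mathrm{Id}&0\end{pmatrix}.$$
Since $\Omega(z)^{\top}\omega=\omega\,\Omega(-z)$, the pairing is horizontal,
where $\SO_C(p)$ carries the connection $d$.

\begin{proof}[Proof of Theorem \ref{Counter}(1)]
\emph{The pole.} A frame of $E$ at $p$ is obtained by multiplying the first
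five basis vectors by $z^{-1}$. In this frame $\nabla$ has a double pole with
leading coefficient
$$\eps\begin{pmatrix}0&-2\,\mathrm{Id}\\B&0\end{pmatrix}.$$
Its eigenvalues are $\pm\eps\sqrt{-2\lambda}$, with $\lambda$ an eigenvalue of
$B$. They are distinct.

\emph{Irreducibility.} The monodromy $\rho_\eps$ of $\pi_1(C\setminus p)$ is
holomorphic in $\eps$. Write $\C^{10}=\bigoplus_j\C^2_j$, where $\C^2_j$ is
spanned by the basis vectors numbered $j$ and $j+5$. Then $\rho_0$ acts on
these five planes by distinct characters. For a loop $\gamma$ around $0$,
$$\lim_{\eps\to0}\frac{\rho_\eps(\gamma)-1}{\eps}
=\pm2\pi\sqrt{-1}\,\Res_0\Omega,\qquad
\Res_0\Omega=\begin{pmatrix}0&A\\B&0\end{pmatrix}.$$
Suppose that $\rho_\eps$ is reducible for a sequence of nonzero $\eps\to0$.
Taking a limit in a Grassmannian gives a proper nonzero subspace invariant
under $\rho_0$ and under $\Res_0\Omega$. It has the form $\bigoplus W_j$ with
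$W_j\subset\C^2_j$. For $j\neq l$, the invertible matrix
$\left(\begin{smallmatrix}0&A_{jl}\\B_{jl}&0\end{smallmatrix}\right)$ maps
$W_l$ into $W_j$. So every $W_j$ is a line, spanned by some $(x_j,y_j)$, and
$$B_{jl}\,x_jx_l=A_{jl}\,y_jy_l\qquad(j\neq l).$$
If $x_1=0$, then $y_2=y_3=0$, and the equation for $(j,l)=(2,3)$ fails. In the
same way, no $x_j$ or $y_j$ vanishes. The equations then contradict
\eqref{generic}. Hence $\rho_\eps$ is irreducible for small $\eps\neq0$.

We note for later use that $\rho_\eps$ is not isomorphic to its dual for small
$\eps$. Indeed, by the choice of the $\chi_j$, their traces already differ at
$\eps=0$.

\emph{Deformations.} The involution $\iota$ acts on the universal family of
elliptic curves. Every irregular type in our family is of the form
$Q=\mathrm{diag}(u_1,\ldots,u_{10})/z$, and so satisfies $\iota^*Q=-Q$. Thus
$\iota^*\SE$ and $\SE^*(p)$ are isomonodromic families with the same irregular
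types. The isomorphism given by $\beta$ on the initial fiber extends to a
horizontal isomorphism between them. Both sides of \eqref{skew} define
horizontal pairings, so that identity persists. Every $E_t$ therefore has a
skew structure. As its rank is ten, it is not semistable, by Lemma
\ref{parity}.
\end{proof}

\subsection{Higher genus}

\begin{proof}[Proof of Theorem \ref{Counter}(2)]
Take a member $(E,\nabla,\beta)$ of the family just constructed for which the
twenty numbers $\pm u_j$ are distinct, and call its monodromy $\rho$. Write $C$
as $y_1^2=f(x)$, with $f$ a cubic and $p$ at infinity. Choose $h(x)$ of degree
$2g-2$ with $fh$ squarefree. Consider the smooth projective curves
$$\widetilde X:\ y_1^2=f(x),\ \ y_2^2=h(x),\qquad\qquad X:\ y^2=f(x)h(x).$$
The curve $X$ has genus $g$ and a Weierstrass point $\infty$. The involution
$\theta(y_1,y_2)=(-y_1,-y_2)$ of $\widetilde X$ has no fixed points, and
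$y=y_1y_2$ defines its quotient map $\pi:\widetilde X\to X$. The double cover
$\psi:\widetilde X\to C$ is branched at the zeros of $h$ and not at $p$. We
have $\psi\theta=\iota\psi$ and $\psi^*p=\pi^*\infty$.

Put $V=\pi_*\psi^*E$. The pullback of $\beta$ pairs $\psi^*E$ with
$\theta^*\psi^*E$. By \eqref{skew}, its trace under $\pi$ is a perfect
horizontal alternating form $V\otimes V\to\SO_X(\infty)$. So $V$ defines a
$\mathrm{PSp}_{20}$--bundle with connection. Its only pole is $\infty$, with
irregular type
$$\mathrm{diag}(u_1,\ldots,u_{10},-u_1,\ldots,-u_{10})/z,$$
whose coefficient is regular.

The map $\pi_1(\widetilde X\setminus\psi^{-1}(p))\to\pi_1(C\setminus p)$ is
surjective, because $\psi$ has degree two and is ramified. The monodromy of $V$
is thus induced, from a subgroup of index two, by the irreducible
representation $\psi^*\rho$. The conjugate of $\psi^*\rho$ under $\theta$ is
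its dual, which is not isomorphic to it. By Mackey's criterion the monodromy of
$V$ is irreducible. In particular, its image in $\mathrm{PSp}_{20}$ lies in no
proper parabolic subgroup.

The functor $\pi_*\psi^*$ is exact and preserves slopes, so $V$ is not
semistable. Its maximal destabilizing subbundle $V_1$ is semistable of slope
greater than $1/2$. Hence the map $V_1\to V_1^*(\infty)$ vanishes, that is,
$V_1$ is isotropic. It defines a parabolic reduction with $\deg N<0$, so the
$\mathrm{PSp}_{20}$--bundle is not semistable.

Now let $f$, $h$ and the $u_j$ vary, and deform $E$ isomonodromically. The
construction gives an isomonodromic family of $\mathrm{PSp}_{20}$--bundles,
none of them semistable. It reaches every nearby hyperelliptic curve marked at
a Weierstrass point, with every nearby irregular type. These marked curves form
a locus of dimension $2g-1$ in $\mathrm{Teich}_{g,1}$, which has dimension
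$3g-2$. Therefore $\codim\SY\leq g-1$.
\end{proof}

\end{document}
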